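\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Sharp threshold for 3D MHD with mixed dissipation]
{The sharp regularity threshold for the stability of the 3D MHD system with mixed partial dissipation and magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D incompressible MHD equations with horizontal viscosity and vertical magnetic diffusion near a horizontal background field. Wu and Zhu proved that this equilibrium is stable in $H^3$. We show that, for $s>0$, it is stable in $H^s(\R^3)$ if and only if $s>1$. More precisely, smallness in $B^1_{2,1}$ gives a unique global solution that tends to zero, and all higher norms stay bounded without being assumed small. In every space $B^s_{2,q}$ with $0<s<1$, or with $s=1$ and $q>1$, smooth solutions starting from zero velocity exhibit norm inflation.
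\end{abstract}

\maketitle

\section{Introduction}

The magnetohydrodynamic (MHD) equations couple the motion of a conducting fluid to the magnetic field that it carries. When viscosity and resistivity act only in some directions, a uniform background field can make up for part of the missing dissipation. It is natural to ask how smooth a perturbation must be for this mechanism to work.

We answer this question for the system on $\R^3$ with horizontal viscosity and vertical magnetic diffusion. Write the magnetic field as $e_1+b$, and put $\na_h=(\p_1,\p_2)$ and $\Delta_h=\p_1^2+\p_2^2$. The velocity $u$ and the perturbation $b$ satisfy
\begin{equation}\label{mhd}
\begin{cases}
\p_t u+u\cdot\na u-\Delta_h u+\na P=b\cdot\na b+\p_1 b,\\
\p_t b+u\cdot\na b-\p_3^2 b=b\cdot\na u+\p_1 u,\\
\na\cdot u=\na\cdot b=0 .
\end{cases}
\end{equation}
Wu and Zhu \cite{WZ} proved that small $H^3$ data give global solutions of \eqref{mhd} that remain small in $H^3$.

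We write $z=(u,b)$, $\|\cdot\|=\|\cdot\|_{L^2}$, $\jb{\xi}=(1+|\xi|^2)^{1/2}$ and $H^\infty=\bigcap_kH^k$. For $j\ge0$, let $\Pi_j$ be the Fourier cutoff to $2^j\le\jb\xi<2^{j+1}$. The norm of $f$ in $B^s_{2,q}$ is the $\ell^q$ norm of $(2^{js}\|\Pi_jf\|)_{j\geq0}$. Thus $B^s_{2,2}=H^s$, and $B^s_{2,q}\subset B^1_{2,1}$ when $s>1$. Our results are the following.

\begin{theorem}\label{good}
There is $\epsilon>0$ with the following property. If $u_0,b_0$ are divergence free and $z_0=(u_0,b_0)$ satisfies $\|z_0\|_{B^1_{2,1}}\le\epsilon$, then \eqref{mhd} has a global solution with datum $z_0$ such that
\[
z\in C([0,\infty);B^1_{2,1}),\qquad (\na_hu,\p_3b)\in L^2(0,\infty;B^1_{2,1}).
\]
It is unique in this class on every finite time interval. For all $s>0$, $1\le q\le\infty$ and $t\geq 0$,
\begin{gather}
\|z(t)\|_{H^s}^2+\int_0^t\big(\|\na_hu\|_{H^s}^2+\|\p_3b\|_{H^s}^2+\|\p_1b\|_{H^{s-1}}^2\big)\,d\tau\le C_s\|z_0\|_{H^s}^2,\label{Hs}\\
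\|z(t)\|_{B^s_{2,q}}\le C_s\|z_0\|_{B^s_{2,q}}.\label{Bs}
\end{gather}
If $z_0\in B^s_{2,q}$ and $q<\infty$, then $z$ is continuous in $B^s_{2,q}$ and $\|z(t)\|_{B^s_{2,q}}\to0$ as $t\to\infty$.
\end{theorem}

\begin{theorem}\label{bad}
Let $0<s<1$ and $1\le q\le\infty$, or let $s=1$ and $1<q\le\infty$. For every $\delta>0$ there are a divergence-free $b_0\in H^\infty$ and a time $t_0\in(0,\delta)$ such that the solution of \eqref{mhd} with datum $(0,b_0)$ stays in $H^\infty$ on $[0,t_0]$ and
\[
\|b_0\|_{B^s_{2,q}}<\delta,\qquad \|b(t_0)\|_{B^s_{2,\infty}}>1/\delta .
\]
\end{theorem}

Call the equilibrium \emph{stable} in a space if all $H^\infty$ data that are small enough in that space give global solutions that remain as small as we please in it. The two theorems give a complete classification.

\begin{corollary}
Let $s>0$ and $1\le q\le\infty$. The equilibrium is stable in $B^s_{2,q}$ if and only if $s>1$ or $s=q=1$. In particular, it is stable in $H^s$ if and only if $s>1$.
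\end{corollary}

The closest earlier result is that of \cite{WZ}. According to the account in \cite[Section 1.3]{LQZ}, it was later extended to $H^2$, which is the lowest regularity that we know of for \eqref{mhd}. Other patterns of partial dissipation have been treated in $H^2$, $H^3$ or $H^4$; see \cite{LWZZ,LWZ1,LWZ2,LQZ}, and \cite{WYZZ} for the plane. In contrast with those spaces, $B^1_{2,1}(\R^3)$ contains unbounded functions. The threshold $s=1$ is that of the \emph{two-dimensional} viscous non-resistive equations, which are locally well posed in $H^s$ for $s>1$ \cite{FMRR}. It appears because fields that vary slowly in $x_3$ hardly feel the magnetic diffusion. Norm inflation for non-resistive MHD was proved by Chen, Nie and Ye \cite{CNY} in $H^{d/2-1}\times H^{d/2}$; see also \cite{WYY,Wang}. In Theorem \ref{bad} there is magnetic diffusion and a background field, and the initial velocity vanishes. We do not consider different regularity indices for $u$ and $b$.

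We now describe the proof of Theorem \ref{good}. As in \cite{WZ}, the coupling terms provide a weak dissipation for $\p_1b$, and the main obstacle is an interaction in which $\p_1u$ multiplies two top-order derivatives of $b$. Wu and Zhu replace $\p_1u$ by means of the induction equation. This produces terms that contain $\|b\|_{L^\infty}$, which we do not control. Instead, we show that $\p_1u$ is integrable in time to the power $4/3$, whereas the energy gives only the power $2$. The gain comes from applying the linearized equations to $\p_1z$ and dividing the resulting energy inequality by a power of the energy.

To reach the endpoint we use weights, in the spirit of the frequency envelopes of \cite{Tao1}. A positive function $n$ on $[1,\infty)$ has \emph{type} $(a,a')$ if
\[
(R/r)^a\le n(R)/n(r)\le (R/r)^{a'}\qquad(1\le r\le R).
\]
We abbreviate $n(\jb\xi)$ to $n(\xi)$, and we identify a symbol with its Fourier multiplier. A \emph{critical weight} is a function $m(r)=r\,\omega(r)$ such that
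\[
\omega\ge1,\qquad \omega\text{ has type }(-\tfrac18,\tfrac18),\qquad \int_1^\infty\frac{dr}{r\,\omega(r)^2}\le8 .
\]
No constant below depends on the choice of $m$. Put
\[
\rho(\xi)=\frac{|\xi_1|}{\jb\xi},\qquad \sigma(\xi)=\rho(\xi)+|\xi_3|,\qquad
E_n=\|nz\|,\qquad D_n^2=\|\na_hnu\|^2+\|\sigma nb\|^2,
\]
and $E=E_m$, $D=D_m$. Since $\rho\le\min(1,|\xi_h|,\sigma)$, we have $\|\rho nz\|\le\min(E_n,D_n)$.

All nonlinear terms will be estimated on the Fourier side. For scalar or vector functions, let
\[
T[\kappa](f,g,h)=\int_{k+\eta+\xi=0}\kappa\,|\hat f(k)|\,|\hat g(\eta)|\,|\hat h(\xi)|,
\qquad K=\min(\jb k,\jb\eta,\jb\xi),
\]
and $[f]_i=\|f\|^{1/2}\|\p_if\|^{1/2}$. The next lemma is a low-regularity counterpart of the anisotropic inequalities in \cite{CW,WZ}. Its bounds remain valid when the three factors are permuted together with their frequencies. In the mixed norm $L^2_3L^1_h$, the horizontal norm is taken first.

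\begin{lemma}\label{abound}
For every critical weight $m$, the following bounds hold, with each form evaluated at $(f,g,h)$:
\begin{align}
T[1/m(K)]&\lesssim\|f\|\,\|g\|\,[h]_3,\label{a}\\
T[1/K]&\lesssim\|f\|\,[g]_i\,[h]_j\qquad(i\ne j),\label{b}\\
T[1]&\lesssim\||\na_h|^{3/4}f\|\,[g]_3\,\|h\|^{3/4}\|\na_hh\|^{1/4},\label{c}\\
T[1]&\lesssim\|\hat f\|_{L^2_3L^1_h}\|g\|\,[h]_3,\label{d}\\
T[1/m(k)]&\lesssim\|f\|^{1/2}\|\rho f\|^{1/2}\|g\|\,[h]_3,\label{e}\\
T\big[(K/\jb k)^{1/8}/m(K)\big]&\lesssim\|\sigma^{5/8}f\|\,\|g\|\,\|h\|,\label{f}\\
T[\jb k^{-1/8}]&\lesssim\|\sigma^{5/8}f\|\,\|g\|^{1/8}\|\na_hg\|^{7/8}\|h\|.\label{g}
\end{align}
\end{lemma}

The lemma leads to three estimates. Let $z$ be an $H^\infty$ solution with $E\le1$ on $[0,T]$, and set
\[
L=\big\|\one_{|\xi|\le1}\widehat{\p_1u}\big\|_{L^2_3L^1_h},\qquad G=\|\omega\na_h\p_1u\|.
\]
First, for each weight $n$ of type $(0,a)$ there is a functional $\mathcal E_n$, with $\frac34E_n^2\le\mathcal E_n\le\frac54E_n^2$, such that
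\begin{equation}\label{EA}
\frac{d}{dt}\mathcal E_n+\frac1{16}D_n^2\le C_a\big(D^2+L^{4/3}+G^{4/3}\big)\mathcal E_n .
\end{equation}
Second,
\begin{equation}\label{EB}
\int_0^TD^2\,dt\le1\quad\Longrightarrow\quad\int_0^T\big(L^{4/3}+G^{4/3}\big)\,dt\le C .
\end{equation}
The third estimate concerns divergence-free solutions of the linearized system
\begin{equation}\label{lin}
\begin{cases}
\p_tv+u\cdot\na v+v\cdot\na u-\Delta_hv+\na\pi=b\cdot\na c+c\cdot\na b+\p_1c,\\
\p_tc+u\cdot\na c+v\cdot\na b-\p_3^2c=b\cdot\na v+c\cdot\na u+\p_1v .
\end{cases}
\end{equation}
Here $u,b$ are divergence free but need not solve \eqref{mhd}. If $(v,c)\in L^2_tH^1$ and $\p_t(v,c)\in L^2_tH^{-1}$, then at almost every time, for every critical weight for which $E\le M$ at that time,
\begin{equation}\label{EC}
\frac{d}{dt}\|(v,c)\|_{H^{-1/4}}^2\le C_M(1+D^2)\|(v,c)\|_{H^{-1/4}}^2 .
\end{equation}

For Theorem \ref{bad} we concentrate the data in the horizontal variables. In the limit, the vertical components obey a linear system driven by a planar field. A similar triangular structure was used by Beekie, Friedlander and Vicol \cite{BFV} for the magnetic relaxation equations. When $s=1$, we first create a large velocity gradient from small critical data and then let it stretch a rapid oscillation. This idea comes from Bourgain and Li \cite{BL} and, for MHD, from \cite{CNY}.

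Section \ref{sec2} deduces Theorem \ref{good} from \eqref{EA}, \eqref{EB} and \eqref{EC}, and proves Lemma \ref{abound}. The three estimates are established in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} proves Theorem \ref{bad}.

\section{Proofs of Theorem \ref{good} and Lemma \ref{abound}}\label{sec2}

We use the classical local theory. Divergence-free $H^\infty$ data give a unique maximal $H^\infty$ solution of \eqref{mhd}, and this solution can be continued as long as its $H^3$ norm stays bounded. This follows from the energy method of \cite[Chapter 3]{MB}, in which the dissipative terms have the good sign and the linear coupling terms cancel.

\begin{proof}[Proof of Theorem \ref{good}]
\emph{Step 1: choice of the weight.} Given $0\neq f\in B^1_{2,1}$, put
\[
a_j=\frac{2^j\|\Pi_jf\|}{\|f\|_{B^1_{2,1}}},\qquad
\omega(r)^{-2}=\sum_{j\ge0}a_j\min\Big(\frac r{2^j},\frac{2^j}r\Big)^{1/4}.
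\]
Since $\sum a_j=1$, the weight $m=r\omega$ is critical. Since $\omega(2^j)^{-2}\ge a_j$,
\begin{equation}\label{adapt}
\|mf\|\lesssim\|f\|_{B^1_{2,1}}.
\end{equation}
We take $f=z_0$, so that $\|mz_0\|\lesssim\epsilon$.

\emph{Step 2: smooth solutions.} Let $z^J$ be the solution with datum $\sum_{j\le J}\Pi_jz_0$. On any interval $[0,T]$ on which $E\le1$ and $\int_0^TD^2\le1$, the estimates \eqref{EA} and \eqref{EB} and Gronwall's inequality give
\begin{equation}\label{apriori}
E_n(t)^2+\int_0^tD_n^2\,d\tau\le C_a\|nz_0\|^2
\end{equation}
for all $n$ of type $(0,a)$. For small $\epsilon$, the choice $n=m$ improves both assumptions, so they hold throughout the lifespan. Applying the same bound with $n=r^3$ and the smooth datum of $z^J$ shows that $z^J$ is global.

\emph{Step 3: passage to the limit.} The difference of two solutions of \eqref{mhd} solves \eqref{lin} with $(u,b)$ replaced by their mean. By \eqref{EC}, the sequence $z^J$ is Cauchy in $C([0,T];H^{-1/4})$ for every $T$. It is bounded in $H^1$, so it converges in $C([0,T];L^2)$. The limit $z$ solves \eqref{mhd} and satisfies \eqref{apriori} by Fatou's lemma. The choice $n=r^s$ gives \eqref{Hs}. The choice $n=r^s\min(r/2^j,2^j/r)^{s/2}$, which has type $(0,3s/2)$, gives
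\begin{equation}\label{env}
2^{js}\Big(\sup_{t\geq0}\|\Pi_jz\|+\|\Pi_j(\na_hu,\p_3b)\|_{L^2_tL^2}\Big)
\le C_s\sum_{l\ge0}2^{-s|j-l|/2}\,2^{ls}\|\Pi_lz_0\| .
\end{equation}
This implies \eqref{Bs}, continuity in $B^s_{2,q}$ for $q<\infty$, and $(\na_hu,\p_3b)\in L^2_tB^1_{2,1}$.

\emph{Step 4: uniqueness.} Let $(v,c)$ be the difference and $\bar z$ the mean of two solutions in the stated class with the same datum. Then $(v,c)\in L^\infty_tH^1$ and $\p_t(v,c)\in L^2_tH^{-1}$. At a fixed time, normalize $\bar z$ and $(\na_h\bar u,\p_3\bar b)$ separately in $B^1_{2,1}$, omitting either one if it vanishes, and apply \eqref{adapt} to the resulting pair. This gives a critical weight for which
\[
E\lesssim\|\bar z\|_{B^1_{2,1}},\qquad D\lesssim\|\bar z\|_{B^1_{2,1}}+\|(\na_h\bar u,\p_3\bar b)\|_{B^1_{2,1}}.
\]
Now \eqref{EC} and Gronwall's inequality give $(v,c)=0$.

\emph{Step 5: decay.} By duality, \eqref{b} gives $\|u\otimes u\|\lesssim ED$ and \eqref{e} gives $\|b\otimes b\|\lesssim ED$. Since $-\Delta P=\na\cdot\na\cdot(u\otimes u-b\otimes b)$, it follows that $\||z|^2\|+\|P\|\lesssim D$. Let $\phi_R=\phi(x_2/R,x_3/R)$, where $0\le\phi\le1$ is smooth, vanishes on the unit disc and equals $1$ outside the disc of radius $2$. Because $\p_1\phi_R=0$, the smooth solutions satisfy
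\[
\frac{d}{dt}\int\phi_R|z|^2\le\int\big(\Delta_h\phi_R|u|^2+\p_3^2\phi_R|b|^2\big)+\int\big(|z|^2u+2Pu-2(u\cdot b)b\big)\cdot\na\phi_R
\lesssim\frac1{R^2}+\frac DR .
\]
Integrating and passing to the limit,
\[
\int\phi_R|z(t)|^2\le\int\phi_R|z_0|^2+C\big(tR^{-2}+t^{1/2}R^{-1}\big).
\]
The one-dimensional inequality $\|f\|_{L^\infty}^2\lesssim\|f\|\|f'\|$ gives
\[
\int(1-\phi_R)|z|^2\lesssim R\big(\|u\|\|\p_2u\|+\|b\|\|\p_3b\|\big)\lesssim RD .
\]
Since $D\in L^2(0,\infty)$, we have $t^{1/2}D(t)\to0$ along a sequence $t\to\infty$. Taking $R=t^{1/2}/\delta$ with $0<\delta<1$ gives $\liminf_{t\to\infty}\|z(t)\|^2\lesssim\delta$. The $L^2$ norm is nonincreasing, so it tends to zero. Decay in $B^s_{2,q}$ for $q<\infty$ follows from \eqref{env} and dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{abound}]
Put $\nu_i=\min(|k_i|,|\eta_i|,|\xi_i|)$. In any dimension $d$, for $\kappa\ge0$,
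\begin{equation}\label{master}
T[\kappa(\nu)](f,g,h)\le C_d\|\kappa\|_{L^2((0,\infty)^d)}\|f\|\|g\|\|h\| .
\end{equation}
For $d=1$, use $\kappa(\nu)\le\kappa(|k|)+\kappa(|\eta|)+\kappa(|\xi|)$ and the inequalities of Young and Cauchy--Schwarz. The general case follows by applying this in one coordinate at a time, as in the tensor product estimates of \cite{Tao2}.

Note that $K\ge\jb\nu$ and that $m$ is increasing. Also
\begin{equation}\label{summ}
\sum_{j\geq0}4^jm(2^j)^{-2}\lesssim1,
\end{equation}
so $1/m(\nu_h)\in L^2(\R^2)$. Below, $\tau,\tau'>0$ are free parameters.

For \eqref{a}, take $\kappa=m(\nu_h)^{-1}(\tau+\nu_3)^{-1}$ and bound $\tau+\nu_3$ by $\tau+|\xi_3|$. This gives
\[
T[1/m(K)]\lesssim\|f\|\|g\|\,\tau^{-1/2}\big(\tau\|h\|+\|\p_3h\|\big),
\]
and we optimize in $\tau$. In the same way, \eqref{b} and \eqref{c} follow from
\[
\kappa=\jb{\nu_l}^{-1}(\tau+\nu_i)^{-1}(\tau'+\nu_j)^{-1}\quad\text{and}\quad
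\kappa=|\nu_h|^{-3/4}(\tau+|\nu_h|)^{-1}(\tau'+\nu_3)^{-1},
\]
where $l$ is the third index. Their $L^2$ norms are $C(\tau\tau')^{-1/2}$ and $C\tau^{-3/4}\tau'^{-1/2}$.

For \eqref{d}, apply Young's inequality horizontally and then vertically, and use $\|\hat h\|_{L^1_3L^2_h}\lesssim[h]_3$. For fixed $k_3$, the part of $\int m(k)^{-2}(\tau+\rho(k))^{-2}dk_h$ with $\jb k\sim2^j$ is $O(\tau^{-1}4^jm(2^j)^{-2})$. By \eqref{summ},
\[
\|\hat f/m\|_{L^2_3L^1_h}\lesssim\tau^{-1/2}\big(\tau\|f\|+\|\rho f\|\big),
\]
so \eqref{e} follows from \eqref{d}.

For the last two bounds, observe that $\int_\R\rho^{1/4}\sigma^{-5/4}dk_3\lesssim1$ uniformly in $k_h$. Indeed, $\rho(k)\sim\rho(k_h,0)$ for $|k_3|\le1$, while $\rho\le1$ and $\sigma\geq|k_3|$ elsewhere. Hence
\[
\|\rho^{1/8}\hat f(k_h,\cdot)\|_{L^1}\lesssim\|\sigma^{5/8}\hat f(k_h,\cdot)\|_{L^2}.
\]
Moreover $\jb k^{-1/8}\le\rho(k)^{1/8}\nu_1^{-1/8}$, and $r^{1/8}/m(r)$ is decreasing. We integrate first in the vertical frequencies and then apply \eqref{master} with $d=2$ and
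\[
\kappa=\nu_1^{-1/8}\jb{\nu_h}^{1/8}m(\nu_h)^{-1}\quad\text{or}\quad\kappa=\nu_1^{-1/8}(\tau+|\nu_h|)^{-1}.
\]
The first kernel has bounded $L^2$ norm by \eqref{summ}, which gives \eqref{f}. The second has norm $C\tau^{-1/8}$, which gives \eqref{g}.
\end{proof}

\section{Proof of (\ref{EA})}\label{sec3}

In this section constants may depend on $a$. Put
\[
N=\max(\jb k,\jb\eta,\jb\xi),\qquad Q=DE_nD_n+(ED)^{1/2}E_n^{1/2}D_n^{3/2}.
\]
When $k+\eta+\xi=0$, the two largest of $\jb k,\jb\eta,\jb\xi$ are comparable to $N$. Thus $T[n(N)^2](f,g,h)$ is controlled by $T[1/m(K)]$ evaluated at $(mf,ng,nh)$, $(nf,mg,nh)$ and $(nf,ng,mh)$. Let $f$ be one of $\na_hu$, $\p_3b$, $\rho z$. We apply \eqref{b}, using the directions $1,2$ for $u$ and the direction $3$ for $b$, and obtain
\begin{equation}\label{r1}
T[n(N)^2](f,u,u)+T[n(N)^2](f,u,b)\lesssim Q .
\end{equation}
Applying \eqref{e} to the middle factor gives
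\begin{equation}\label{r2}
T[n(k)n(\xi)](f,b,b)\lesssim\|nf\|\,\|mb\|^{1/2}\|\rho mb\|^{1/2}[nb]_3\lesssim Q .
\end{equation}
We shall also use that, for a divergence-free field $f$,
\begin{equation}\label{div}
|k||\hat f_3(k)|\le2|k_h||\hat f(k)|,\qquad |k||\hat f_2(k)|\le2(|k_1|+|k_3|)|\hat f(k)| .
\end{equation}

Let $A=\|\na_hnu\|^2+\|\p_3nb\|^2$. Testing \eqref{mhd} with $n^2z$ gives
\[
\frac12\frac d{dt}E_n^2+A=I_1+I_2+I_3,
\]
where
\[
I_1=-(u\cdot\na u,n^2u),\quad I_2=-(u\cdot\na b,n^2b),\quad I_3=(b\cdot\na u,n^2b)-(b\cdot\na n^2u,b).
\]
In $I_1$ and $I_2$ let $k$ be the frequency of the transporting velocity. Since $\hat u(k)\cdot\eta=-\hat u(k)\cdot\xi$, symmetrization replaces $n(\xi)^2$ by $\frac12(n(\xi)^2-n(\eta)^2)$. The type of $n$ and the inequality $|\jb\xi-\jb\eta|\le|k|$ give
\[
|n(\xi)^2-n(\eta)^2|\lesssim n(N)^2|k|/N .
\]

By \eqref{div}, $|k||\hat u(k)\cdot\eta|\lesssim N(|\eta_h|+|k_h|)|\hat u(k)|$. Therefore $|I_1|\lesssim Q$ by \eqref{r1}.

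For $I_2$ and $I_3$, put $\varsigma(\eta)=(|\eta_1|+|\eta_3|)/|\eta|\le2$. Splitting $|k|\le|k_1|+|k_2|+|k_3|$ and using \eqref{div}, we find
\begin{align*}
N^{-1}|k||\hat u(k)\cdot\eta|&\lesssim\big(|k_1|+|k_2|\varsigma(\eta)+|k_3|\big)|\hat u(k)|,\\
|\hat b(\eta)\cdot k|&\lesssim\big(|k_1|+|k_2|\varsigma(\eta)+|k_3|\big)|\hat b(\eta)| .
\end{align*}
Consequently
\[
|I_2|+|I_3|\lesssim T\big[n(N)^2\big(|k_1|+|k_2|\varsigma(\eta)+|k_3|\big)\big](u,b,b).
\]
Since $|k_3|\le|\eta_3|+|\xi_3|$, the term with $|k_3|$ is $O(Q)$ by \eqref{r1}. For the other two terms we distinguish two regions.

Suppose first that $\min(\jb\eta,\jb\xi)\le2\jb k$. We bound $|k_1|+|k_2|\varsigma$ by $3|k_h|$, and then assume by symmetry that $\jb\eta\le\jb\xi$. In this case $\jb k\sim\jb\xi\sim N$, and the contribution is $O(Q)$ by \eqref{r2}.

In the remaining region we have $K=\jb k$, $|\eta|\sim\jb\eta\sim\jb\xi\sim N$, and
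\[
\varsigma(\eta)\lesssim\min(1,\sigma(\eta))\le\sigma(\eta)^{1/2}.
\]
By \eqref{a}, the term with $|k_2|\varsigma$ is bounded by
\[
C\|m\na_hu\|\,\|\sigma^{1/2}nb\|\,[nb]_3\lesssim DE_nD_n .
\]
For the term with $|k_1|$ we use
\[
|k_1|\lesssim|k_1|\one_{|k|\le1}+\frac{\omega(k)|k_h||k_1|}{m(k)}+|k_3| .
\]
The last piece has already been treated. By \eqref{d} and \eqref{a}, the first two contribute at most $C(L+G)\|nb\|[nb]_3$. Altogether,
\begin{equation}\label{en1}
\frac d{dt}E_n^2+2A\lesssim Q+(L+G)E_n^{3/2}D_n^{1/2}.
\end{equation}

To recover the dissipation of $\p_1b$ we use a cross term, following \cite{WZ}. Let $\Lambda$ have symbol $\jb\xi$ and put $X_n=(nu,\Lambda^{-2}\p_1nb)$, so that $|X_n|\le\frac12E_n^2$. Then
\[
\frac d{dt}X_n=\|\rho nb\|^2-\|\rho nu\|^2+(\Delta_hnu,\Lambda^{-2}\p_1nb)-(\Lambda^{-2}\p_1nu,\p_3^2nb)+I_4 ,
\]
where $I_4$ collects the nonlinear terms. These are in divergence form, so
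\[
|I_4|\lesssim T[n(k)^2](\rho z,z,z).
\]
If one of the last two factors is $u$, we apply \eqref{r1}. If both are $b$, we may assume $\jb\eta\le\jb\xi$. Then $n(k)\lesssim n(\xi)$, and we apply \eqref{r2}. Hence $|I_4|\lesssim Q$. The two linear pairings are bounded by $\|\na_hnu\|\|\rho nb\|$ and $\|\na_hnu\|\|\p_3nb\|$. It follows that
\[
\frac d{dt}X_n\ge\frac12\|\rho nb\|^2-2A-CQ .
\]
Set $\mathcal E_n=E_n^2-\frac12X_n$. Together with \eqref{en1}, this gives
\[
\frac d{dt}\mathcal E_n+\frac18D_n^2\lesssim Q+(L+G)E_n^{3/2}D_n^{1/2}.
\]
Since $E\le1$, Young's inequality yields \eqref{EA}. \qed

\section{Proofs of (\ref{EB}) and (\ref{EC})}\label{sec4}

Let $(v,c)$ solve \eqref{lin}, with $E\le M$; constants may depend on $M$. Let $w$ be either $\omega$ or $\chi(r)=r^{-1/4}$. Both have type $(-\frac14,\frac14)$. When $w=\omega$ we need only consider smooth solutions. Put
\[
\tilde v=wv,\quad\tilde c=wc,\quad F_w=\|(\tilde v,\tilde c)\|,\quad G_w=\|(\na_h\tilde v,\p_3\tilde c)\|,\quad L_v=\|\one_{|\xi|\le1}\hat v\|_{L^2_3L^1_h}.
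\]
We first prove
\begin{align}
\frac d{dt}F_\chi^2+G_\chi^2&\lesssim\big(D^{10/9}+D^2\big)F_\chi^2,\label{Fchi}\\
\frac d{dt}F_\omega^2+G_\omega^2&\lesssim\big(D+D^2\big)F_\omega^2+D^{1/2}L_vF_\omega.\label{Fom}
\end{align}
The estimate \eqref{EC} is immediate from \eqref{Fchi}.

\begin{proof}[Proof of \eqref{Fchi} and \eqref{Fom}]
We have $\frac12\frac d{dt}F_w^2+G_w^2=J_1+J_2+J_3$, where
\begin{gather*}
J_1=-(u\cdot\na v+v\cdot\na u,w^2v),\qquad J_2=(c\cdot\na u-u\cdot\na c,w^2c),\\
J_3=(b\cdot\na c+c\cdot\na b,w^2v)+(b\cdot\na v-v\cdot\na b,w^2c).
\end{gather*}
In each term, $k$ denotes the frequency of $u$ or $b$. Let $\zeta$ be the shorter of $\eta$ and $\xi$. The ratio of $\max(\jb\eta,\jb\xi)$ to $\jb\zeta$ is at most $1+|k|/\jb\zeta$. Also, $x^{1/4}-x^{-1/4}\le x-1$ for $x\ge1$. Therefore
\begin{equation}\label{ratio}
\frac{w(\xi)}{w(\eta)}+\frac{w(\eta)}{w(\xi)}\lesssim\Big(\frac{\jb k}K\Big)^{1/4}\le\frac{m(k)}{m(K)},\qquad
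|w(\xi)^2-w(\eta)^2|\le w(\xi)w(\eta)\frac{|k|}{\jb\zeta}.
\end{equation}
We symmetrize the two transport terms as in Section \ref{sec3}. After the factor $w(\xi)w(\eta)$ is absorbed into $\tilde v$ or $\tilde c$, the transporting velocity enters through a factor bounded by $|k||\hat u(k)\cdot\zeta|/\jb\zeta$.

\emph{The term $J_1$.} By \eqref{div} and $|k_h|\le|\eta_h|+|\xi_h|$,
\[
\frac{|k||\hat u(k)\cdot\zeta|}{\jb\zeta}\lesssim\Big(|k_h|+\frac{|k||\zeta_h|}{\jb\zeta}\Big)|\hat u(k)|\lesssim\frac{m(k)}K\big(|\eta_h|+|\xi_h|\big)|\hat u(k)| .
\]
In $(v\cdot\na u,w^2v)$, let $\eta$ be the frequency of the first $v$. By \eqref{div},
\[
|\hat v(\eta)\cdot k|\lesssim\big(|\eta_h|+|\xi_h|\big)|\hat v(\eta)|+\one_{|k|>2|\eta|}|k||\hat v_3(\eta)| .
\]
When $|k|>2|\eta|$ we have $\jb\eta\le\jb\xi\sim\jb k$, so $w(\xi)/w(\eta)\lesssim\omega(k)$ for both choices of $w$. Using \eqref{ratio}, \eqref{b}, \eqref{c} and $\|\p_3\tilde v_3\|\lesssim G_w$, we obtain
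\begin{align*}
|J_1|&\lesssim T[1/K](mu,\na_h\tilde v,\tilde v)+T[1](mu,\tilde v_3,\tilde v)\\
&\lesssim D^{1/2}F_w^{1/2}G_w^{3/2}+D^{3/4}F_w^{5/4}G_w^{3/4}.
\end{align*}

\emph{The term $J_2$.} By \eqref{ratio}, $|J_2|\lesssim T[|k|/m(K)](mu,\tilde c,\tilde c)$. We split $|k|\le|k_h|+|\eta_3|+|\xi_3|$ and apply \eqref{a} and \eqref{b}:
\[
|J_2|\lesssim DF_w^{3/2}G_w^{1/2}+D^{1/2}F_w^{1/2}G_w^{3/2}.
\]

\emph{The term $J_3$.} Let $\eta$ be the frequency of $v$ and $\xi$ that of $c$, and put
\[
\Theta=\frac{\jb kw(k)}{Kw(K)}\ge\Big(\frac{\jb k}K\Big)^{3/4}.
\]
In the first pairing we move the derivative onto $w^2v$. The symbols in $J_3$ are then bounded by $w(\eta)^2|\eta|$, $w(\xi)^2|\eta|$ and $w(\xi)^2|k|$. By \eqref{ratio}, the first two are $O(w(\eta)w(\xi)\Theta|\eta|)$, and so is the third if $|k|\le2|\eta|$. If $|k|>2|\eta|$, then $K=\jb\eta$ and $w(\xi)\sim w(k)$, so the same bound holds provided $|\eta|>1$. Define $v^\flat$ by $\widehat{v^\flat}=\one_{|\eta|\le1}\hat v$. Then
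\[
|J_3|\lesssim T[\Theta|\eta|](b,\tilde v,\tilde c)+T[\jb kw(k)](b,v^\flat,\tilde c).
\]
In the first form we split $|\eta|\le|\eta_h|+|\xi_3|+|k_3|$.

If $w=\omega$, then $\Theta=m(k)/m(K)$, and \eqref{a} and \eqref{d} give
\[
|J_3|\lesssim[mb]_3F_\omega G_\omega+\|\p_3mb\|F_\omega[\tilde c]_3+L_v[mb]_3F_\omega
\lesssim D^{1/2}F_\omega G_\omega+DF_\omega^{3/2}G_\omega^{1/2}+D^{1/2}L_vF_\omega .
\]
If $w=\chi$, we have the stronger bounds
\[
\Theta=\Big(\frac{\jb k}K\Big)^{3/4}\le\Big(\frac K{\jb k}\Big)^{1/8}\frac{m(k)}{m(K)},\qquad\jb k\chi(k)\le\jb k^{-1/8}m(k).
\]
Also $\|\sigma^{5/8}mb\|\le E^{3/8}D^{5/8}$ and $|\widehat{v^\flat}|\lesssim\chi|\hat v|$. Hence \eqref{f}, \eqref{a} and \eqref{g} give
\[
|J_3|\lesssim D^{5/8}F_\chi G_\chi+DF_\chi^{3/2}G_\chi^{1/2}+D^{5/8}F_\chi^{9/8}G_\chi^{7/8}.
\]

Finally, Young's inequality gives, for any $\delta>0$,
\[
D^{\beta}F_w^{2-\alpha}G_w^\alpha\le\delta G_w^2+C_\delta D^{2\beta/(2-\alpha)}F_w^2 .
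\]
The resulting powers of $D$ are $2,\frac65,\frac43,\frac54,\frac{10}9$ when $w=\chi$, and $2,\frac65,\frac43,1$ when $w=\omega$. This proves \eqref{Fchi} and \eqref{Fom}.
\end{proof}

\begin{proof}[Proof of \eqref{EB}]
The pair $(v,c)=\p_1z$ solves \eqref{lin}. For this pair $L_v=L$, $G\le G_\omega$, and
\begin{equation}\label{FD}
F_\chi\le F_\omega=\|\rho mz\|\le\min(1,D).
\end{equation}
All time integrals below are over $[0,T]$. To justify the divisions, replace $F_w^2$ by $F_w^2+\delta$ and let $\delta\to0$ at the end.

By \eqref{FD}, the right side of \eqref{Fchi} is $O(D^2F_\chi^{10/9})$. Dividing by $F_\chi^{10/9}$ and integrating gives
\[
\int G_\chi^2F_\chi^{-10/9}\lesssim F_\chi(0)^{8/9}+\int D^2\lesssim1 .
\]
Since $|\xi_h|^{-9/10}$ is square integrable on the unit disc,
\[
L\lesssim\||\na_h|^{9/10}\chi v\|\le F_\chi^{1/10}G_\chi^{9/10}.
\]
H\"older's inequality and \eqref{FD} now give
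\[
\int L^{4/3}\lesssim\Big(\int G_\chi^2F_\chi^{-10/9}\Big)^{3/5}\Big(\int F_\chi^2\Big)^{2/5}\lesssim1 .
\]
Next we divide \eqref{Fom} by $F_\omega$ and use \eqref{FD} again:
\[
\int G_\omega^2F_\omega^{-1}\lesssim F_\omega(0)+\int D^2+\Big(\int D^2\Big)^{1/4}\Big(\int L^{4/3}\Big)^{3/4}\lesssim1 .
\]
Therefore
\[
\int G^{4/3}\le\Big(\int G_\omega^2F_\omega^{-1}\Big)^{2/3}\Big(\int F_\omega^2\Big)^{1/3}\lesssim1 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{bad}}\label{sec5}

Fix $0<s\le1$. For large $\lambda$, put
\[
\ve=\lambda^{-s},\qquad\gamma=\lambda^{s-1},\qquad\na_\lambda=(\na_h,\lambda^{-1}\p_3),
\]
so that $\ve\gamma=\lambda^{-1}$. Write
\begin{equation}\label{scale}
(u,b)(t,x)=\big(\lambda^{1-2s}u^\lambda,\ \lambda^{1-s}b^\lambda\big)(\lambda^{2-2s}t,\lambda x_h,x_3).
\end{equation}
Then \eqref{mhd} is equivalent to the following system for $(u^\lambda,b^\lambda)$, in which we omit the superscripts:
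\begin{equation}\label{resc}
\begin{cases}
\ve^2(\p_tu+u\cdot\na_\lambda u)-\Delta_hu+\na_\lambda P=\na_\lambda\cdot(b\otimes b)+\gamma\p_1b,\\
\p_tb+u\cdot\na_\lambda b-\gamma^2\p_3^2b=b\cdot\na_\lambda u+\gamma\p_1u,\\
\na_\lambda\cdot u=\na_\lambda\cdot b=0 .
\end{cases}
\end{equation}
Let $\Pi_{>M}$ be the Fourier cutoff to $|\xi_h|>M$. At corresponding times,
\begin{equation}\label{norms}
M^s\|\Pi_{>M}b^\lambda\|\lesssim\|b\|_{B^s_{2,\infty}},\qquad
\|b\|_{B^s_{2,1}}\lesssim\|b\|^{1-s/2}\|b\|_{H^2}^{s/2}\lesssim\|b^\lambda\|_{H^2},
\end{equation}
with constants that depend only on $s$.

In this section, \emph{even} and \emph{odd} refer to the map $x_h\mapsto-x_h$. By uniqueness, smooth solutions of \eqref{resc} preserve the symmetry in which $u_h,b_3$ are odd and $u_3,b_h$ are even. Let $\mathbb P_\lambda$ be the orthogonal projection onto the fields with $\na_\lambda\cdot f=0$. It preserves these parities. We use two auxiliary norms,
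\[
\|f\|_\#=\sup_\xi\jb\xi^{10}|\hat f(\xi)|,\qquad\|f\|_*=\|(\ve+|\na_h|)^{-1}f\|_{H^3}.
\]
They satisfy $\|fg\|_\#\lesssim\|f\|_\#\|g\|_\#$, $\|f\|_{H^6}\lesssim\|f\|_\#$ and $\|\p_3f\|_*\lesssim\ve^{-1/2}\|f\|_\#$.

The following proposition turns approximate solutions with purely vertical velocity $We_3$ into exact ones.

\begin{proposition}\label{approx}
Fix $T,\kappa,C_0>0$. Suppose that for all large $\lambda$ we are given scalars $W,p$ and a vector field $\beta$ in $C^1([0,T];H^\infty)$, with $W,\beta_h$ even, $\beta_3$ odd and $\na_h\cdot\beta_h=0$. Put
\begin{align*}
R&=\Delta_hW\,e_3+\beta_h\cdot\na_h\beta+\gamma\p_1\beta-(\na_hp,0),\\
S&=\p_t\beta-\gamma^2\p_3^2\beta-(\beta_h\cdot\na_hW+\gamma\p_1W)e_3,
\end{align*}
and assume that, on $[0,T]$,
\begin{gather}
|\p^\alpha\beta|+|x_h||\na_h\p^\alpha\beta|+|\na_h\p^\alpha W|\le C_0\qquad(|\alpha|\le4),\label{H1}\\
\|(W,\p_tW,\beta,p)\|_\#\le C_0\lambda^{s/10},\qquad\|R\|_*+\|S\|_{H^3}\le C_0\lambda^{-\kappa}.\label{H2}
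\end{gather}
Then, for large $\lambda$, the $H^\infty$ solution of \eqref{resc} with datum $(0,\mathbb P_\lambda\beta(0))$ exists on $[0,T]$, and
\[
\sup_{0\le t\le T}\|b^\lambda-\beta\|_{H^3}\to0\qquad(\lambda\to\infty).
\]
\end{proposition}

\begin{proof}
If $\na_h\cdot f_h=0$, the Fourier transform of $f-\mathbb P_\lambda f$ has modulus at most $(|\xi_3|/(\lambda|\xi_h|))^{1/2}|\hat f_3|$. Hence
\[
\|f-\mathbb P_\lambda f\|_{H^6}\lesssim\lambda^{-1/2}\|f\|_\# .
\]
Put $U=\mathbb P_\lambda(We_3)=We_3+U'$. For a vector field $f$, write $f^\circ=(f_h,f_3/\lambda)$, so that $f\cdot\na_\lambda=f^\circ\cdot\na$. By \eqref{H1} and \eqref{H2},
\begin{equation}\label{U}
\|U'\|_{H^6}+\|U^\circ\|_{H^6}\lesssim\lambda^{-2/5},\qquad\|\na_\lambda U\|_{W^{3,\infty}}\lesssim1 .
\end{equation}
The differences $v=u-U$ and $c=b-\beta$ satisfy $\na_\lambda\cdot v=0$ and
\begin{align*}
\ve^2(\p_tv+u^\circ\cdot\na v+v\cdot\na_\lambda U)-\Delta_hv+\na_\lambda(P-p)&=\na_\lambda\cdot\mathcal M+\gamma\p_1c+R',\\
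\p_tc+u^\circ\cdot\na c+v\cdot\na_\lambda\beta-\gamma^2\p_3^2c&=b\cdot\na_\lambda v+c\cdot\na_\lambda U+\gamma\p_1v-S',
\end{align*}
where $\mathcal M=\beta\otimes c+c\otimes\beta+c\otimes c$ and
\begin{align*}
R'&=R+\Delta_hU'+\lambda^{-1}\p_3(\beta_3\beta-pe_3)-\ve^2(\p_tU+U\cdot\na_\lambda U),\\
S'&=S+U^\circ\cdot\na\beta-\lambda^{-1}\beta_3\p_3W\,e_3-\beta\cdot\na_\lambda U'-\gamma\p_1U'.
\end{align*}
We shall not need $c$ to be divergence free. Define
\[
X^2=\ve^2\|v\|_{H^3}^2+\|c\|_{H^3}^2,\qquad Y^2=\|\na_hv\|_{H^3}^2+\gamma^2\|\p_3c\|_{H^3}^2,
\]
using the inner product $\sum_{|\alpha|\le3}(\p^\alpha\cdot,\p^\alpha\cdot)$ on $H^3$. In the norm $\|\cdot\|_*$, the last three terms of $R'$ are $O(\lambda^{-2/5})$, $O(\lambda^{-3/10})$ and $O(\lambda^{-9s/10})$. Every term of $S'-S$ is $O(\lambda^{-2/5})$ in $H^3$. Thus, with $\kappa'=\min(\kappa,3s/10)$,
\[
X(0)+\|R'\|_*+\|S'\|_{H^3}\lesssim\lambda^{-\kappa'} .
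\]

Assume that $X\le1/\log\lambda$. In the $H^3$ energy identity, the pressure and the terms $\gamma\p_1c$ and $\gamma\p_1v$ drop out. The residuals contribute $O(\lambda^{-\kappa'}(X+Y))$. We claim that every other term is $O(X(X+Y))$.

(i) For the terms containing $\na_\lambda U$, this follows from \eqref{U}.

(ii) We have $\|\mathcal M\|_{H^3}\lesssim X$ and $\gamma\|\p_3\mathcal M\|_{H^3}\lesssim X+Y$. We move the horizontal derivatives in $\na_\lambda\cdot\mathcal M$ onto $v$, and use $\lambda^{-1}=\ve\gamma$ for the vertical one. This gives
\[
|(\na_\lambda\cdot\mathcal M,v)_{H^3}|\lesssim XY+(X+Y)X .
\]

(iii) Write
\[
b\cdot\na_\lambda v=b_h\cdot\na_hv+\gamma\p_3(b_3\,\ve v)-(\gamma\p_3b_3)\,\ve v .
\]
When paired with $c$, and after an integration by parts in the middle term, these contribute $O(XY)$, $O(XY)$ and $O((1+Y)X^2)$.

(iv) An odd function $f$ has mean zero on horizontal circles centered on the $x_3$-axis. Wirtinger's inequality on these circles gives $\|f/|x_h|\|\le\|\na_hf\|$. We apply this to $\p_3^jv_h$ for $j\le3$. Together with \eqref{H1}, it gives $\|v_h\cdot\na_h\beta\|_{H^3}\lesssim Y$. Also, $\|\lambda^{-1}v_3\p_3\beta\|_{H^3}\lesssim X$.

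(v) Since $\na\cdot u^\circ=0$, the transport terms reduce to the commutators $[\p^\alpha,u^\circ\cdot\na]f$, where $|\alpha|\le3$ and $f$ is $\ve v$ or $c$. Split $u^\circ=U^\circ+\Pi_{>1}v^\circ+v'$. By Sobolev embedding, the first two pieces give commutators of $L^2$ norm $O((1+Y)X)$. The piece $v'$ has horizontal frequencies at most $1$, so Cauchy--Schwarz in $\xi_h$ gives
\[
\sum_{|\alpha|\le3}\sup_{x_h}\|\p^\alpha v'(x_h,\cdot)\|_{L^2(\R)}\lesssim\big\|(\ve+|\xi_h|)^{-1}\big\|_{L^2(|\xi_h|\le1)}(X+Y)\lesssim(\log\lambda)^{1/2}(X+Y).
\]
This also bounds $\|v'\|_{W^{2,\infty}}$. When three derivatives fall on $v'$, we place $\na f$ in $L^2_{x_h}L^\infty_{x_3}$. The commutator with $v'$ therefore has $L^2$ norm $O((\log\lambda)^{1/2}(X+Y)X)=O(X+Y)$. Pairing with $\p^\alpha f$ proves the claim.

It follows that
\[
\frac d{dt}X^2+Y^2\lesssim X^2+\lambda^{-2\kappa'} .
\]
Hence $X\lesssim\lambda^{-\kappa'}$, which improves the assumption when $\lambda$ is large. For fixed $\lambda$ this bounds the $H^3$ norm of the solution, so the solution exists on $[0,T]$.
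\end{proof}

\begin{proof}[Proof of Theorem \ref{bad} for $0<s<1$]
\emph{Step 1: a planar construction.} Let $\phi\in C_c^\infty(\R^2)$ be radial, nonzero and supported in $|y|<1/2$. For $\mu\ge1$, put
\[
\psi(y)=\phi(y-e_1)-\phi(y+e_1),\qquad\bar B=\na^\perp\psi,\qquad a_\mu=1+\cos(\mu\psi),\qquad B_\mu=a_\mu\bar B .
\]
The field $B_\mu$ is even and consists of two disjoint circular vortices. Hence it is divergence free, and $B_\mu\cdot\na B_\mu=\na p_\mu$ for some $p_\mu\in C_c^\infty$. Note also that $\bar B\cdot\na a_\mu=0$.

Fix an odd $g_0\in C_c^\infty(\R^2)$ with $\bar B\cdot\na g_0\not\equiv0$, and solve
\begin{equation}\label{planar}
\p_tg_\mu=B_\mu\cdot\na V_\mu,\qquad-\Delta V_\mu=\na\cdot(B_\mu g_\mu),\qquad g_\mu(0)=g_0 .
\end{equation}
This is a linear ordinary differential equation for $g_\mu$ whose generator is bounded on every $H^k$. The solution is smooth and odd, with support in a fixed compact set. Since $B_\mu g_\mu$ is odd, its Fourier transform vanishes at the origin. Thus $V_\mu$ is even, and $\hat V_\mu$ and its time derivatives are bounded and rapidly decreasing.

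We have
\[
g_\mu=g_0+a_\mu h_\mu,\qquad h_\mu=\int_0^t\bar B\cdot\na V_\mu\,d\tau,\qquad
-\Delta V_\mu=a_\mu\bar B\cdot\na g_0+a_\mu^2\,\bar B\cdot\na h_\mu .
\]
It follows that $\|\na V_\mu\|_{H^1}\lesssim1+\|h_\mu\|_{H^1}$, uniformly in $\mu$. By Gronwall's inequality, $h_\mu$ is bounded in $H^1$ on $[0,1]$. Moreover, uniformly in $\mu$,
\[
h_\mu(t)=t\,\bar B\cdot\na V_\mu(0)+O(t^2)\quad\text{in }L^2 .
\]

If $F\in L^1$ vanishes where $\na\psi=0$, then $\int Fe^{i\mu\psi}\to0$ as $\mu\to\infty$, by nonstationary phase and density. In particular $B_\mu g_0\rightharpoonup\bar Bg_0$ in $L^2$, and so
\[
(\bar B\cdot\na V_\mu(0),g_0)\to-\|\na\Delta^{-1}\na\cdot(\bar Bg_0)\|^2<0 .
\]
Fix a sufficiently small $t_1>0$. By Rellich's theorem, along a sequence $\mu\to\infty$ the functions $h_\mu(t_1)$ converge in $L^2$ to some $h\ne0$. This limit vanishes where $\na\psi=0$. Consequently
\[
g_\mu(t_1)=g_0+h+h\cos(\mu\psi)+o(1),\qquad h\cos(\mu\psi)\rightharpoonup0,\qquad\|h\cos(\mu\psi)\|\to\|h\|/\sqrt2 .
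\]
The support of $h$ is compact, so $(1-\Pi_{>M})(h\cos\mu\psi)\to0$ in $L^2$ for each fixed $M$. Hence, along this sequence,
\begin{equation}\label{tail}
\liminf_{\mu\to\infty}\|\Pi_{>M}g_\mu(t_1)\|\ge\|h\|/2\qquad\text{for every sufficiently large }M .
\end{equation}

\emph{Step 2: the three-dimensional solution.} Let $\theta=\theta(x_3)\in C_c^\infty(\R)$ equal $1$ on $[0,1]$. For $A_1,A_2>0$, put $T=t_1/A_1^2$ and
\begin{gather*}
\beta=\big(A_1\theta B_\mu(x_h),\ A_2\theta\,g_\mu(A_1^2\theta^2t,x_h)\big),\\
W=A_1A_2\theta^2V_\mu(A_1^2\theta^2t,x_h),\qquad p=A_1^2\theta^2p_\mu(x_h).
\end{gather*}
These functions do not depend on $\lambda$. By \eqref{planar},
\[
R=\gamma\p_1\beta,\qquad S=-\gamma^2\p_3^2\beta-\gamma\p_1W\,e_3 .
\]
Thus Proposition \ref{approx} applies with $\kappa=1-s$. By \eqref{norms}, the corresponding solution of \eqref{mhd} satisfies, with $t_0=T\lambda^{2s-2}$ and as $\lambda\to\infty$,
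\begin{align*}
\|b_0\|_{B^s_{2,1}}&\lesssim A_1\|\theta B_\mu\|_{H^2}+A_2\|\theta g_0\|_{H^2}+o(1),\\
\|b(t_0)\|_{B^s_{2,\infty}}&\gtrsim A_2M^s\|\Pi_{>M}g_\mu(t_1)\|-o(1).
\end{align*}
We first choose $A_2$ small. Next we choose $M$, and then $\mu$, so that the second right side is large; this is possible by \eqref{tail}. We then choose $A_1$ small and finally $\lambda$ large. Since $t_0\to0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bad} for $s=1$ and $q>1$]
Now $\gamma=1$ and $\ve=\lambda^{-1}$. Fix $0<T<\min(1,\delta)$ and $\vartheta\in(1/q,1)$.

\emph{Step 1: a large shear from small data.} Let $\varphi\ge0$ be a nonzero smooth radial function on $\R^2$, supported in $1<|\xi|<2$. For a large integer $J$, define
\[
g(t,y)=J^{-\vartheta}\sum_{j=1}^J4^{-j}\int_{\R^2}\sin(y\cdot\xi)\sin\xi_1\;e^{-t\xi_1^2/|\xi|^2}\varphi(2^{-j}\xi)\,d\xi,\qquad V=(-\Delta)^{-1}\p_1g .
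\]
Both are Schwartz functions, $g$ is odd, $V$ is even, and $\p_tg=\p_1V$. For $0\le t\le1$,
\[
-\p_1V(t,e_1)=J^{-\vartheta}\sum_{j=1}^J\int\frac{\xi_1^2}{|\xi|^2}\sin^2(2^j\xi_1)\,e^{-t\xi_1^2/|\xi|^2}\varphi(\xi)\,d\xi\ge c_0J^{1-\vartheta},
\]
where $c_0>0$ does not depend on $J$. Choose an even $a\in C_c^\infty(\R^2)$ with $\|a\|=J^{-(1-\vartheta)/2}$, supported so close to $\pm e_1$ that, at each point of its support, $\p_1V$ keeps one sign for $0\le t\le1$ and $|\p_1V|\ge\frac12c_0J^{1-\vartheta}$.

Let $\theta(t,x_3)=e^{t\p_3^2}\theta_0$, where $\theta_0\neq0$ is real and $\hat\theta_0\in C_c^\infty(-1,1)$. Define
\[
h(t,y,x_3)=a(y)\int_0^t\p_1V(\tau,y)\,e^{(t-\tau)\p_3^2}\big[\theta(\tau)^2\big]\,d\tau .
\]
Then $h$ is odd in $y$, $h(0)=0$ and $(\p_t-\p_3^2)h=a\theta^2\p_1V$. The heat kernel is positive, so
\begin{equation}\label{hbig}
\|h(T)\|\ge c_TJ^{1-\vartheta}\|a\|=c_TJ^{(1-\vartheta)/2},
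\end{equation}
with $c_T>0$ independent of $J$.

\emph{Step 2: adding an oscillation.} Keep $J$ fixed, and put $\mu=\lambda^{1/30}$ and $y=x_h/\mu$. Set $p=0$ and
\[
W=\mu\,\theta V(t,y),\qquad\beta=\theta g(t,y)e_3+\beta',\qquad
\beta'=\mu^{-1}\big(\p_{x_2}\Psi,\,-\p_{x_1}\Psi,\,h(t,y,x_3)\cos x_2\big),
\]
where $\Psi=\theta\,a(y)\sin x_2$. The parities required in Proposition \ref{approx} hold, and $\na_h\cdot\beta_h=0$. The bound \eqref{H1} holds uniformly in $\mu$, because the weight $|x_h|=\mu|y|$ is offset by a factor $\mu^{-1}$ in each term of $\na_h\beta$. Also, $\|(W,\p_tW,\beta)\|_\#\lesssim\mu^3=\lambda^{1/10}$.

Let $\mathcal O$ denote any finite sum of terms $\mu^{-l}\Phi(t,y,x_3)e^{\pm ix_2}$, where $l\ge2$ and $\Phi$ is Schwartz in $(y,x_3)$ and independent of $\mu$. Such a sum has $H^3$ norm $O(\mu^{-1})$. On $|\xi_h|\le1/2$, its Fourier transform decays faster than any power of $\mu$ and of $\jb{\xi_3}$. Hence $\|\mathcal O\|_*\lesssim\mu^{-1}$ as well.

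We have $\beta_h=\mu^{-1}(\theta a\cos x_2,0)+\mathcal O$ and $(\p_t-\p_3^2)\beta_h=0$. The equations for $g$, $V$ and $h$ therefore give
\begin{align*}
S&=\big(\mu^{-1}a\theta^2\,\p_{y_1}V\cos x_2-\theta\,\beta_h\cdot\na_yV\big)e_3=\mathcal O,\\
R&=\p_1\beta'+\mu^{-1}\theta\,(\beta_h\cdot\na_yg)\,e_3+\na_h\cdot(\beta_h\otimes\beta')=\mathcal O+\na_h\cdot(\beta_h\otimes\beta').
\end{align*}
The last term has $\|\cdot\|_*$ norm at most $C\|\beta_h\otimes\beta'\|_{H^3}\lesssim\mu^{-1}$. Thus Proposition \ref{approx} applies with $\kappa=1/30$.

\emph{Step 3: the norms.} Return to the original variables by \eqref{scale}; the time variable is unchanged. The vertical part $\theta g$ of the datum becomes $\theta_0(x_3)g(0,\lambda x_h/\mu)$. Its $j$th summand has frequencies $\jb\xi\sim2^j\lambda/\mu$ and $L^2$ norm $O(J^{-\vartheta}2^{-j}\mu/\lambda)$. Its $B^1_{2,q}$ norm is therefore $O(J^{1/q-\vartheta})$. For the rest of the datum we use \eqref{norms} and
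\[
\|\beta'(0)\|_{H^2}+\|(\mathbb P_\lambda-1)\beta(0)\|_{H^2}\lesssim\|a\|+o(1)\qquad(\lambda\to\infty).
\]
At time $T$ we have $\|\Pi_{>1/2}\beta_3(T)\|\to\|h(T)\|/\sqrt2$. By Proposition \ref{approx}, \eqref{norms} and \eqref{hbig},
\[
\limsup_{\lambda\to\infty}\|b_0\|_{B^1_{2,q}}\lesssim J^{1/q-\vartheta}+J^{-(1-\vartheta)/2},\qquad
\liminf_{\lambda\to\infty}\|b(T)\|_{B^1_{2,\infty}}\gtrsim c_TJ^{(1-\vartheta)/2},
\]
with constants independent of $J$. Taking first $J$ and then $\lambda$ large proves the theorem with $t_0=T$.
\end{proof}

\end{document}
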